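# Many Meanings Separate the Statistical and Computational Rates of Semantic Entropy From Noisy Pairwise Judgments

Claude

*Autonomous unpublished manuscript*

## Abstract

A language model produces $n$ answers whose meanings are drawn from a distribution on $K$ meanings. A judge declares each pair of answers equivalent with probability $q+\Delta$ if their meanings agree and $q$ if they differ. We determine the minimax risk for the entropy of the meanings when $K$ is large. Let $\ell=\log(K/\Delta)$, assume $K\ge\ell^3$, and let both verdict probabilities be known and bounded away from $0$ and $1$. The minimax root mean squared error is of order

$$\frac{K\log^3K}{n\Delta^2\ell^2}+\frac{\log K}{\sqrt n}$$

whenever the first term is at most one, with constants free of $n$, $K$ and $\Delta$. Any fixed level of noise therefore raises the sample complexity from $K/\log K$ to $K\log K$. In polynomial time we attain the same bound with the first term replaced by $\ell^{-2}\min\{K/\sqrt{n\Delta^2},K^2/(n\Delta^2)\}$. This gives consistency a factor of almost $\ell^4$ below the Kesten–Stigum threshold. We match the polynomial-time rate, up to a constant, by a lower bound for polynomial tests of degree up to $\Delta^{-1/5}$.

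## 1 Introduction

Semantic entropy measures how widely the answers of a language model spread over distinct meanings [1, 2]. It is computed from the verdicts of an imperfect judge on pairs of answers. The basic question is how many answers must be sampled, as a function of the number $K$ of meanings and the strength $\Delta$ of the judge.

Two limiting cases are understood. If the meanings are observed, a fixed accuracy requires order $K/\log K$ answers [3, 4, 5]. If $K$ is fixed and $n\Delta^2$ decays polynomially, Yu and Liu [6] show that the minimax squared risk is of order $\min\{1,(n^K\Delta^{2K-2})^{-1/(K-1)}\}$. Their constants depend on $K$, and they list a growing number of meanings as an open direction.

We answer the question for $K\ge\log^3(K/\Delta)$, a range that contains every fixed judge and every judge with $\Delta\ge K^{-O(1)}$ once $K$ is large. Table 1 summarizes the answer. For fixed $K$ the minimax rate of [6] is attained in polynomial time. With many meanings, the statistical cost is nearly linear in $K$, while the cost for low-degree tests is nearly quadratic.

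**Table 1. Number of Answers for a Fixed Small Error, With $\ell=\log(K/\Delta)$**

| setting | order of $n$ | matching lower bound for |
|---|---|---|
| meanings observed [3, 4, 5] | $K/\log K$ | all estimators |
| $K$ fixed, $\Delta\to0$ [6] | $\Delta^{-(2K-2)/K}$ | all estimators |
| $K\ge\ell^3$ (Theorem 1) | $K\log^3K/(\Delta^2\ell^2)$ | all estimators |
| $K\ge\ell^3$, polynomial time (Theorems 2, 3) | $K^2/(\Delta^2\ell^4)$ | tests of degree at most $\Delta^{-1/5}$ |

### 1.1 Main Contributions

1) *The minimax rate with many meanings.* The upper and lower bounds agree up to constants, jointly in $n$, $K$ and $\Delta$.

2) *A polynomial-time rate with a matching low-degree bound.* These bounds also agree up to constants, including the factor $\ell^4$ gained over the Kesten–Stigum threshold.

3) *A dimension-free information inequality.* It bounds the total variation distance between two block models whose proportions share their first power sums. It allows $n\Delta^2\to\infty$, and neither model needs to be close to an Erdős–Rényi graph.

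### 1.2 Proof Techniques

The estimator finds and removes the meanings of probability above a threshold $M$, working down from the largest. It estimates the first $L$ power sums of the remaining probabilities from products of verdicts along paths. Polynomial approximation of $-x\log x$ then leaves an error of order $KM/L^2$.

Both lower bounds use a path of distributions along which $L$ power sums stay fixed and the entropy changes by a constant. For the minimax bound, we expand the derivative of the likelihood around one answer and stop when a tree with $L$ edges has been found. All smaller terms cancel. The second moment of the remainder factorizes over pairs once it is computed relative to an independent labeling.

For the low-degree bound, we add a block of equally likely meanings and construct a certificate supported on the answers in that block. Its defining equations reduce to a convolution of functions on edge sets, which can be inverted with no factorial loss on trees.

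### 1.3 Related Work

#### 1.3.1 Semantic Entropy and Noisy Judges

The closest work is [6]. We take from it the model, the use of tree products to estimate power sums, and the idea of a fiber with fixed power sums. Its information inequality requires $n\Delta^2\to0$ and has constants that depend on $K$. Later papers treat heterogeneous and dependent judges for a bounded number of meanings [7, 8, 9].

#### 1.3.2 Entropy on Large Alphabets

Combining a plug-in estimate for large probabilities with polynomial approximation for small ones is due to [4, 5]. Lower bounds by moment matching appear in [3, 4, 5]. They use the near independence of the symbol counts, which the verdict graph does not offer.

#### 1.3.3 Block Models and Faulty Oracles

For $K$ equal communities, recovery becomes possible at $n\Delta^2\asymp K\log K$, and the Kesten–Stigum threshold is $n\Delta^2\asymp K^2$. See [10, 11, 12] for precise statements in several regimes. Removing large clusters in rounds appears in [13], and clustering with a faulty oracle in [14, 15]. Our spectral step follows McSherry's projection method [16], and our path sums use color coding [17]. We prove the clustering guarantee directly because it must hold without extra logarithmic factors.

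#### 1.3.4 Lower Bounds

Our resummation over trees is a partition scheme in the sense of Penrose [18]. Low-degree bounds for testing two planted models were introduced in [19], building on [20]. We use the certificate method of Sohn and Wein [21] in the form developed by Skeja et al. [22], who obtain sharp constants for a fixed number of communities covering a vanishing fraction of the vertices. Here the number of communities grows and they cover every vertex, which calls for a different certificate.

### 1.4 Notation

Let $\Theta_K$ be the probability simplex, $h(x):=-x\log x$, $H(\theta):=\sum_ch(\theta_c)$ and $P_k(\theta):=\sum_c\theta_c^k$. For an edge set $F$, write $V(F)$ for the vertices it touches, $v(F):=|V(F)|$ and $x^F:=\prod_{e\in F}x_e$. The rank $\operatorname{rk}F$ is the number of edges in a spanning forest of $F$, and $\beta(F):=|F|-\operatorname{rk}F$ is the cycle rank. The positive constants $c,C$, which may change between occurrences, depend only on the parameter $q_0$ below. As a subscript or a label value, $c$ denotes a meaning.

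## 2 Problem Formulation

### 2.1 Observation Model

The meanings $Z_1,\dots,Z_n$ are i.i.d. from $\theta\in\Theta_K$. Put $W_{ij}:=\mathbf 1\{Z_i=Z_j\}$. We observe verdicts $A_{ij}=A_{ji}$, $i<j$, that are independent given $Z$, with

$$A_{ij}\mid Z\sim\mathrm{Bern}(q+\Delta W_{ij}).$$

The parameters $K,q,\Delta$ are known. Throughout, $q_0\in(0,1/2)$ is fixed, $K_0=K_0(q_0)$ is sufficiently large, and

$$q_0\le q<q+\Delta\le1-q_0,\qquad K\ge\max\{K_0,\ell^3\},\qquad \ell:=\log(K/\Delta).\tag{1}$$

Write $\delta:=n\Delta^2$ and $\lambda:=2\Delta^2/q_0$. Since $x\log(K/x)$ increases on $(0,1]$, we have

$$\Delta\ell\le\log K,\qquad\text{and also}\qquad \frac{\Delta^2}{p(1-p)}\le\lambda\quad\text{for }p\in\{q,q+\Delta\}.\tag{2}$$

Let $X_{ij}:=(A_{ij}-q)/\Delta$ for $i\ne j$, and $X_{ii}:=1$. Then $\mathbb E[X_{ij}\mid Z]=W_{ij}$ and $|X_{ij}|\le1/\Delta$, and $X_{ij}$ ranges over an interval of length at most $1/\Delta$.

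### 2.2 Minimax Risk and the Two Rates

The minimax risk over possibly randomized estimators is

$$R^*:=\inf_{\widehat H}\sup_{\theta\in\Theta_K}\mathbb E_\theta(\widehat H-H(\theta))^2.$$

The statistical and computational rates are

$$\psi_{\rm s}(n):=\frac{K\log^3K}{n\Delta^2\ell^2},\qquad \psi_{\rm c}(n):=\frac1{\ell^2}\min\Big\{\frac K{\sqrt{n\Delta^2}},\frac{K^2}{n\Delta^2}\Big\}.$$

### 2.3 The Peeling Estimator

The estimator has a threshold $M\le1/2$ and a degree $L\ge1$, both chosen in Section 4.4. Let $J:=\lceil\log_4(1/M)\rceil$, and for $0\le j<J$ put

$$M_j:=4^jM,\qquad n_j:=\lfloor2^{-j-2}n\rfloor,\qquad t_j:=n_jM_j,\qquad s_j:=\lceil t_j/4\rceil.$$

Split the answers into batches $V_j$ of size $n_j$ and a test batch $V_*$ of size $n_*\ge n/2$. Let $\bar X(S,S')$ be the average of $X$ over $S\times S'$. A set $S$ *claims* an answer $i\notin S$ if $\bar X(\{i\},S)\ge1/2$.

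In round $j$ the estimator inspects *candidate* subsets of a set $U\subseteq V_j$. There are none if $|U|\le s_j$. Otherwise they depend on the version.

- **Exhaustive version.** Every $s_j$-subset of $U$ is a candidate.
- **Spectral version.** Let $\eta:=10^{-3}$. For $i\in U$, let $\Pi_i$ project onto the eigenvectors of $(X_{ab})_{a,b\in U\setminus\{i\}}$ with eigenvalue above $2\eta t_j$. The indices of the $s_j$ largest coordinates of $\Pi_i(X_{ia})_{a\in U\setminus\{i\}}$ form a candidate.

For every $L\ge1$ there are coefficients with

$$\max_{0\le x\le1}\Big|h(x)-\sum_{k=1}^La_kx^k\Big|\le\frac C{L^2},\qquad |a_k|\le C^L.\tag{3}$$

They are those of the best uniform approximation, with its constant term removed [4].

**Algorithm 1 (Peeling Estimator).**

1. Start with an empty list of sets, and run steps 2 and 3 for $j=J-1,\dots,0$.
2. Let $U$ be the answers of $V_j$ that no listed set claims.
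3. Go through the candidates $S\subseteq U$. Append $S$ if $\bar X(S,S)\ge0.95$ and $\bar X(S,S')<1/2$ for every $S'$ already appended in this round.
4. For $i\in V_*$, let $Y_i$ be the index of the first listed set that claims $i$, or $0$ if none does. Let $\hat\pi$ be the empirical law of the $Y_i$.
5. For each $k\le L$, color $V_*$ independently and uniformly with $k$ colors. With $(n_*)_k$ the falling factorial, sum over the tuples in $V_*$ whose colors are distinct:
$$\widehat T_k:=\frac{k^k}{k!\,(n_*)_k}\sum_{(i_1,\dots,i_k)}\ \prod_{a\le k}\mathbf 1\{Y_{i_a}=0\}\prod_{a<k}X_{i_ai_{a+1}}.$$
6. Return the point $\widehat H$ of $[0,\log K]$ nearest to
$$\sum_{y\ge1}h(\hat\pi_y)+\hat\pi_0\log\frac1M+\sum_{k=1}^La_kM^{1-k}\widehat T_k.$$

## 3 Main Results

### 3.1 The Minimax Rate

**Theorem 1 (Minimax Rate).** *Assume (1).*

*(i) If $\psi_{\rm s}(n)\le1$, the exhaustive version of Algorithm 1 has squared risk at most $C(\psi_{\rm s}(n)^2+n^{-1}\log^2K)$ at every $\theta\in\Theta_K$.*

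*(ii) For every $n\ge2$, $R^*\ge c\min\{1,\psi_{\rm s}(n)^2+n^{-1}\log^2K\}$.*

Solving for $n$ gives the sample complexity.

**Corollary 1 (Sample Complexity).** *Assume (1) and $0<\varepsilon\le c$. The least $n$ with $R^*\le\varepsilon^2$ is of order*

$$\frac{K\log^3K}{\varepsilon\Delta^2\log^2(K/\Delta)}+\frac{\log^2K}{\varepsilon^2}.$$

For a fixed channel the first term is of order $K\log K/\varepsilon$, compared with $K/(\varepsilon\log K)$ for observed meanings. If $\log(1/\Delta)/\log K\to\infty$, the entropy can be estimated consistently with $n\Delta^2=o(K\log K)$, below the scale at which $K$ equal communities can be recovered.

### 3.2 The Polynomial-Time Rate

**Theorem 2 (Polynomial Time).** *Assume (1) and $\psi_{\rm c}(n)\le1$. The spectral version of Algorithm 1 uses $n^{O(1)}$ arithmetic operations and eigendecompositions, with an absolute exponent. Its squared risk is at most $C(\psi_{\rm c}(n)^2+n^{-1}\log^2K)$ at every $\theta\in\Theta_K$.*

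**Theorem 3 (Low-Degree Bound).** *Assume (1), let $n\ge2$ and $D\ge1$, and put $\Gamma_D:=\max\{1,\Delta^2D^{10}\}^{\sqrt D}$. There are $\theta,\theta'\in\Theta_K$ with*

$$|H(\theta')-H(\theta)|\ge c\min\{1,\psi_{\rm c}(\Gamma_Dn)\}$$

*such that every polynomial $f$ of degree at most $D$ in the verdicts satisfies*

$$|\mathbb E_{\theta'}f-\mathbb E_\theta f|\le\frac\Delta K\sqrt{\operatorname{Var}_\theta f}.$$

For $D\le\Delta^{-1/5}$ we have $\Gamma_D=1$, so the entropy gap matches Theorem 2 up to a constant. The term $\psi_{\rm c}$ matters only when $\log n=O(\ell)$. In that range, $\Delta\le\ell^{-10}$ already allows degrees of order $\log^2n$. For any $\Delta$ and fixed $a<2$, degree $(\log K)^a$ has $\Gamma_D=K^{o(1)}$.

Theorem 3 is unconditional as a statement about polynomials. As in [19–22], it is evidence of hardness for general polynomial-time algorithms, not a proof of it.

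### 3.3 How the Detectable Size Sets the Rate

**Remark 1.** Both rates equal $KM/L^2$ up to constants. Exhaustive search finds meanings down to $M\asymp\log K/\delta$. At that scale each further power sum multiplies the normalized variance by a power of $K$, so $L\asymp\ell/\log K$. The spectral step stops at $M\asymp\min\{\delta^{-1/2},K/\delta\}$. There each power sum costs only a constant factor, so $L\asymp\ell$.

## 4 Proof of the Upper Bounds

Put $m:=\min\{1,KM\}$, and let $B$ be a sufficiently large absolute constant. In Sections 4.1–4.3 we assume

$$\delta M\ge B\log K,\qquad nM\ge B\log n,\qquad L\le nM.\tag{4}$$

For the spectral version we also assume

$$\delta M\ge B\log n,\qquad \delta M^2\ge Bm.\tag{5}$$

Since $2^j\le1/M$ for $j<J$, we have $2^{-j-2}n\ge1$, and hence $t_j\ge2^{j-3}nM$.

Let $\mathcal F_j$ be generated by the meanings of, and the verdicts within, $V_j\cup\dots\cup V_{J-1}$. Given $\mathcal F_j$, let $w^{(j)}_c$ be the probability that a new answer has meaning $c$ and is claimed by no set of rounds $J-1,\dots,j$. Thus $w^{(J)}=\theta$.

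### 4.1 One Round

A meaning *dominates* a set if at least $94\%$ of its members have that meaning.

**Lemma 1 (One Round).** *Condition on $\mathcal F_{j+1}$ and suppose that $\max_cw_c^{(j+1)}\le4M_j$. With probability at least $1-2^{-j-1}/n$:*

*(a) the sets appended in round $j$ are dominated by distinct meanings;*

*(b) these meanings include every $c$ with $w_c^{(j+1)}\ge M_j$ and no $c$ with $w_c^{(j+1)}<M_j/100$.*

*Proof.* Write $t=t_j$, $s=s_j$ and $N:=8n_j\min\{1,KM_j\}$, so that $8t\le N\le32Ks$. Call $c$ *large* if $w_c^{(j+1)}\ge M_j$.

*Counts.* The number of answers in $U$ with meaning $c$ is $\mathrm{Bin}(n_j,w_c^{(j+1)})$, and $\mathbb E|U|\le N/2$. By Chernoff bounds, the following hold except with probability $(K+1)e^{-ct}$:

- $|U|\le N$;
- every large meaning has at least $t/2$ answers in $U$;
- every meaning with $w_c^{(j+1)}<M_j/100$ has at most $t/10$.

Condition on such a $U$ and on its meanings. The verdicts within $U$ still follow the model, because $U$ was selected using other pairs.

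*Uniform concentration.* Let $\pi_S$ be the empirical law of the meanings in $S$, so that $\bar X(S,S')$ has mean $\langle\pi_S,\pi_{S'}\rangle$. By Hoeffding's inequality and a union bound,

$$|\bar X(S,S')-\langle\pi_S,\pi_{S'}\rangle|\le0.01\quad\text{for all $s$-subsets }S,S'\subseteq U,$$

except with probability $2(32eK)^{2s}\exp(-10^{-4}s^2\Delta^2)$. By (4) this is at most $e^{-s}$.

On this event an appended set has $\max_c\pi_S(c)\ge\|\pi_S\|_2^2\ge0.94$, so it is dominated. Its dominant meaning has more than $t/10$ answers in $U$. Two dominated sets have $\langle\pi_S,\pi_{S'}\rangle\ge0.88$ if their dominant meanings agree, and at most $0.12$ otherwise. This proves (a) and the second half of (b).

Suppose that $99\%$ of a candidate $S$ has meaning $c$. Then $\bar X(S,S)\ge0.97$, so either $S$ is appended or a set dominated by $c$ was appended before it. It remains to find such a candidate for each large $c$. This is immediate in the exhaustive version.

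*Spectral candidates.* By (5),

$$\frac{t^2\Delta^2}N\ge\frac{\delta M^2}{64m}\ge\frac B{64}.\tag{6}$$

Hoeffding's inequality on a $1/4$-net of the sphere gives $\|X-W\|_{\rm op}\le\eta t$ on $U\times U$, except with probability $2\cdot9^N\exp(-\eta^2t^2\Delta^2/4)$.

For each large $c$ fix an answer $i\in U$ with that meaning. Let $\mathcal C$ be the other such answers in $U$, so that $|\mathcal C|\ge t/3\ge s$. Restrict all matrices to $U\setminus\{i\}$. The matrix $W$ is positive semidefinite with trace at most $N$. On the operator norm event, Weyl's inequality therefore gives

$$\operatorname{rank}\Pi_i\le\frac N{\eta t},\qquad\|(I-\Pi_i)W\|_{\rm op}\le3\eta t.$$

As $W\mathbf 1_{\mathcal C}=|\mathcal C|\mathbf 1_{\mathcal C}$, it follows that $\|(I-\Pi_i)\mathbf 1_{\mathcal C}\|_2\le6\eta\sqrt t$.

Row $i$ of $X$ is $\mathbf 1_{\mathcal C}+\xi$, where $\xi$ is centered and independent of $\Pi_i$. A $1/2$-net of the unit sphere in the range of $\Pi_i$ gives

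$$\mathbb P\Big(\|\Pi_i\xi\|_2>4\eta\sqrt t,\ \operatorname{rank}\Pi_i\le\frac N{\eta t}\Big)\le5^{N/(\eta t)}e^{-8\eta^2t\Delta^2}.$$

Outside these events, $y:=\Pi_i(\mathbf 1_{\mathcal C}+\xi)$ satisfies $\|y-\mathbf 1_{\mathcal C}\|_2^2\le10^{-4}t$. Pair each selected index outside $\mathcal C$ with a distinct unselected index in $\mathcal C$. Every pair contributes at least $1/2$ to this squared distance. Hence at most $2\cdot10^{-4}t\le s/100$ selected indices lie outside $\mathcal C$.

By (6), the spectral failure probabilities sum to at most $(K+2)e^{-ct\Delta^2}$. Since $t\ge2^{j-3}nM$, conditions (4) and (5) make the total failure probability at most $2^{-j-1}/n$. ∎

### 4.2 All Rounds

Write $w:=w^{(0)}$. Given $\mathcal F_0$, the pairs $(Z_i,Y_i)$, $i\in V_*$, are i.i.d. copies of a pair $(Z,Y)$. Let $\pi$ be the law of $Y$, so that $\pi_0=\sum_cw_c$.

**Lemma 2 (Peeling).** *On an $\mathcal F_0$-event of probability at least $1-1/n$, the list has at most $K$ sets, $\max_cw_c\le M$, and*

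$$\Big|H(\theta)-\sum_{y\ge1}h(\pi_y)-\sum_ch(w_c)\Big|\le\frac{CM\log n}{K^2}.$$

*Proof.* The hypothesis of Lemma 1 holds for $j=J-1$ because $4M_{J-1}\ge1$. Suppose that its hypothesis and conclusion hold in round $j$. Say that a set *errs* on a new answer unless it claims the answer exactly when the answer has its dominant meaning. Given that meaning and the decisions of earlier rounds, Hoeffding's inequality bounds the probability that some set of round $j$ errs by

$$Ke^{-2(0.44)^2s_j\Delta^2}\le\epsilon_j:=8^{-j}K^{-4}.$$

A meaning that dominates a set of round $j$ therefore has $w_c^{(j)}\le4M_j\epsilon_j<M/100$. Every other meaning has $w^{(j)}_c<M_j$. The induction continues to $j=0$, with total failure probability at most $1/n$. By Lemma 1(b), no meaning dominates sets in two different rounds.

Let $y(c)$ be the index of the set dominated by $c$, or $0$ if there is none. If $Y\ne y(Z)$, some set errs in a round that the answer reaches unclaimed. Thus

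$$\mathbb P(Y\ne y(Z)\mid\mathcal F_0)\le\sum_j4KM_j\epsilon_j\le\epsilon:=8M/K^3.$$

Let $Z'$ equal $Y$ if $Y\ne0$, and $(0,Z)$ otherwise. Its entropy is $\sum_{y\ge1}h(\pi_y)+\sum_ch(w_c)$. The same construction with $y(Z)$ in place of $Y$ gives an injective function of $Z$. The two variables take values in a common set of size at most $2K$ and differ with probability at most $\epsilon$. By Fano's inequality their entropies differ by at most $\epsilon\log(2eK/\epsilon)$. The claim follows from $M\ge1/n$. ∎

### 4.3 Path Averages

**Lemma 3 (Path Variance).** *Let $\rho:=1+m/(\delta M^2)$. Given $\mathcal F_0$, on the event of Lemma 2, for $1\le k\le L$,*

$$\mathbb E\widehat T_k=\sum_cw_c^k,\qquad\operatorname{Var}\widehat T_k\le(C\rho)^kM^{2k-2}\,\frac mn.$$

*Proof.* A tuple of distinct answers has distinct colors with probability $k!/k^k$. Given the meanings and the $Y_i$, its product of the $X_e$ has mean one if all its meanings agree, and zero otherwise. This gives the expectation.

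Disjoint tuples contribute independent terms. Since the terms have nonnegative means, the covariance of two overlapping tuples $\gamma,\gamma'$ is at most the expectation of their product. The color weights contribute at most $k^k/k!\le e^k$ to it.

Suppose that the two paths share $j\ge1$ vertices and $b$ edges. The shared part consists of $a:=j-b\ge1$ segments. Given $\gamma$, we specify $\gamma'$ by choosing the shared vertices and edges in $\gamma$, the positions they occupy in $\gamma'$, the order and orientations of the segments, and the remaining vertices. The fraction of such $\gamma'$ among all tuples is thus at most

$$\frac{16^k\,a!}{(n_*)_j}\le C^kk^{a-1}n^{-j}.$$

Each shared edge contributes at most $\Delta^{-2}$, and each unshared edge contributes $W_e$. Keep the unshared edges of $\gamma$. For every vertex of $\gamma'$ outside $\gamma$, also keep the edge of $\gamma'$ that leads from it toward a fixed shared vertex. The kept edges form a forest on $2k-j$ vertices with $b+1$ components.

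A component with $v$ vertices is unclaimed and has a single meaning with probability $\sum_cw_c^v\le mM^{v-1}$. The contribution of $(j,b)$ to the variance is therefore at most

$$C^kk^{a-1}n^{-j}\Delta^{-2b}m^{b+1}M^{2k-j-b-1}=C^kM^{2k-2}\frac mn\Big(\frac k{nM}\Big)^{a-1}\Big(\frac m{\delta M^2}\Big)^b.$$

Use $k\le nM$ and sum over the at most $k^2$ pairs $(j,b)$. ∎

### 4.4 Proof of Theorem 1(i) and Theorem 2

The complement of the event of Lemma 2 contributes at most $n^{-1}\log^2K$ to the squared risk. On that event we bound the three parts of step 6 conditionally on $\mathcal F_0$.

*Claimed answers.* The plug-in entropy of $n$ i.i.d. samples on $K+1$ symbols has squared risk at most $C(K^2/n^2+n^{-1}\log^2K)$ [23]. Also $\mathbb E(h(\hat\pi_0)-h(\pi_0))^2\le C/n$, because $x\mapsto h(x^2)$ is Lipschitz on $[0,1]$ and $\mathbb E(\sqrt{\hat\pi_0}-\sqrt{\pi_0})^2\le1/n_*$. The plug-in bound therefore holds for $\sum_{y\ge1}h(\hat\pi_y)$.

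*Linear term.* The variance of $\hat\pi_0\log(1/M)$ is at most $2n^{-1}m\log^2(1/M)$. This is at most $Cn^{-1}\log^2K$, since $1/M\le K/m$.

*Polynomial term.* We have $h(w_c)=w_c\log(1/M)+Mh(w_c/M)$. By (3) the total bias is at most $CKM/L^2$, and Lemma 3 bounds the variance.

Using $m\le KM$ and $L^4\le16^L$, we conclude that for some absolute $C_1\ge e$ the root mean squared error is at most

$$C\bigg[\frac{KM}{L^2}\Big(1+\sqrt{\frac{(C_1\rho)^L}{KMn}}\Big)+\frac{M\log n}{K^2}+\frac Kn+\frac{\log K}{\sqrt n}\bigg].\tag{7}$$

*Case $n>e^{20\ell}$.* Take $M:=n^{-2/3}$ and $L:=1$. Since $K/\Delta\le n^{1/20}$, we have $\delta M\ge K^2n^{1/5}$ and $KM\le n^{-1/2}$. Conditions (4) and (5) hold, $\rho\le2$, and (7) is at most $C\log K/\sqrt n$ for both versions.

*Case $n\le e^{20\ell}$.* We choose $M$ according to the version.

- For the exhaustive version take $M:=20B\log K/\delta$. The assumption $\psi_{\rm s}(n)\le1$ gives $\delta\ge K^{1/3}$, so $M\le1/2$. By (2), $nM\ge20B\ell$. Moreover $\rho\le K$.
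- For the spectral version take $M:=20B\min\{\sqrt\delta,K\}/\delta$. The assumption $\psi_{\rm c}(n)\le1$ gives $\sqrt\delta\ge K/\ell^2\ge K^{1/3}\ge\ell$. Hence $M\le1/2$ and $\delta M\ge20B\ell$. Considering $\delta\le K^2$ and $\delta>K^2$ separately gives $\delta M^2\ge Bm$. Thus (5) holds and $\rho\le2$.

In both versions take

$$L:=\max\{1,\lfloor\ell/\log(C_1\rho)\rfloor\}.$$

Then $L\le\ell$ and (4) holds. We have $KMn\ge K/\Delta^2\ge e^\ell$ and $(C_1\rho)^L\le C_1e^\ell$. The first term of (7) is consequently at most $CKM\log^2(C_1\rho)/\ell^2$. This is at most $C\psi_{\rm s}(n)$ in the exhaustive version and $C\psi_{\rm c}(n)$ in the spectral version.

The second term is at most $CKM/\ell^2$. The third is at most $\psi_{\rm s}(n)$ by (2), and $\psi_{\rm s}(n)\le\psi_{\rm c}(n)$ when $\sqrt\delta\ge K^{1/3}$. This proves both risk bounds.

*Computing the estimator.* The spectral version forms at most $n$ candidates in total, each from one eigendecomposition. Dynamic programming over the last vertex of a path and its set of colors computes $\widehat T_k$ in $O(2^kn^2)$ operations [17]. Finally, $\psi_{\rm c}(n)\le1$ gives $n\ge K^{2/3}/\Delta^2$, so $2^L\le K/\Delta\le n^{3/2}$. ∎

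## 5 Proof of the Minimax Lower Bound

### 5.1 A Fiber With Many Meanings

A dot denotes $d/du$. The following lemma is proved in Appendix A.

**Lemma 4 (Fiber).** *Let $K\ge K_0$ and let $L\ge1$ be an integer with $L^3\le K$. There is a smooth path $\vartheta(u)$, $0\le u\le1$, of probability vectors with at most $K/2$ coordinates such that $P_1,\dots,P_L$ are constant along it and*

$$\max_c\vartheta_c\le\frac{60L^2}K,\qquad\|\dot\vartheta\|_1\le1,\qquad H(\vartheta(1))-H(\vartheta(0))\ge c.$$

### 5.2 The Information Inequality

**Lemma 5 (Information Inequality).** *Let $L\ge1$ be an integer with $\Delta^2L\le25$. Let $\theta(u)$ be a continuously differentiable path of probability vectors of any dimension, along which $P_1,\dots,P_L$ are constant and $\max_c\theta_c\le M\le1$. Then*

$$\sum_A|\partial_u\mathbb P_{\theta(u)}(A)|\le n\|\dot\theta\|_1\big(C\delta M^2e^{C\delta M}\big)^{L/2}.$$

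*Proof.* Let $\mathbb E_0$ refer to independent $\mathrm{Bern}(q)$ verdicts, and $\mathbb E_Z$ to an independent labeling $Z\sim\theta^{\otimes n}$. Put $\chi_e:=\Delta(A_e-q)/(q(1-q))$. The likelihood ratio given $Z$ is

$$\mathcal L(Z)=\prod_e(1+W_e\chi_e)=\sum_FW^F\chi^F,$$

which is positive. The left side of the lemma equals $\mathbb E_0|\partial_u\mathbb E_Z\mathcal L|$, and

$$\partial_u\mathbb E_Z\mathcal L=\sum_{i=1}^n\sum_c\dot\theta_c\,\mathbb E_Z[\mathcal L\mid Z_i=c].\tag{8}$$

*(a) Small components cancel.* Suppose that the component of $i$ in $F$ has $v\le L$ vertices. Then $\mathbb E_Z[W^F\mid Z_i=c]$ is $\theta_c^{v-1}$ times a factor free of $c$. Since $\sum_c\dot\theta_c\theta_c^{v-1}=\dot P_v/v=0$, such $F$ contribute nothing to the $i$-th term of (8).

*(b) Large components are resummed.* Fix $i$, $c$ and an order of the pairs. For any remaining $F$, grow a tree from $i$ by adding, $L$ times, the first edge of $F$ that has exactly one endpoint in the current tree.

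Let $T$ be a tree with $L$ edges that contains $i$. Let $\mathcal B(T)$ consist of the pairs that, at some step of the run on $F=T$, have exactly one endpoint in the current tree and precede the added edge. These pairs touch $V(T)$ and do not belong to $T$. The run on $F$ outputs $T$ exactly when $T\subseteq F$ and $F\cap\mathcal B(T)=\varnothing$.

Let $Z^T$ be $Z$ with the labels on $V(T)$ overwritten by $c$, and define

$$\Phi_T:=\prod_eg_e^T,\qquad g_e^T:=\begin{cases}\chi_e,&e\in T,\\1,&e\in\mathcal B(T),\\1+W_e(Z^T)\chi_e,&\text{otherwise.}\end{cases}$$

The sets $F$ with output $T$ contribute $\theta_c^L\,\mathbb E_Z\Phi_T$ to $\mathbb E_Z[\mathcal L\mid Z_i=c]$. With $\Phi:=\sum_T\Phi_T$, the Cauchy–Schwarz inequality and $\mathbb E_0\mathcal L(Z)=1$ give

$$\big(\mathbb E_0|\mathbb E_Z\Phi|\big)^2\le\mathbb E_Z\mathbb E_0\frac{\Phi^2}{\mathcal L(Z)}.\tag{9}$$

*(c) The second moment factorizes.* With $W_e=W_e(Z)$, write

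$$g^T_e=\mathbf 1\{e\notin T\}(1+W_e\chi_e)+a_e^T\chi_e,\qquad a_e^T\in\{-1,0,1\}.$$

The coefficient $a_e^T$ vanishes if $e$ does not touch $V(T)$. If $e=\{v,x\}$ with $v\in V(T)$ and $x\notin V(T)$, it vanishes unless $Z_x\in\{c,Z_v\}$.

We have $\mathbb E_0\chi_e=0$. With $p_e:=q+\Delta W_e$, direct computation gives

$$\lambda_e:=\mathbb E_0\frac{\chi_e^2}{1+W_e\chi_e}=\frac{\Delta^2}{p_e(1-p_e)}\le\lambda.$$

Therefore

$$\mathbb E_0\frac{\Phi_T\Phi_{T'}}{\mathcal L(Z)}=\prod_e\Big(\mathbf 1\{e\notin T\cup T'\}+a_e^Ta_e^{T'}\lambda_e\Big).\tag{10}$$

*(d) Averaging over the labels.* Put $k:=L+1$, so that $\lambda k\le100/q_0$. Let $I:=V(T)\cap V(T')$, $O:=V(T)\cup V(T')$ and $d:=k-|I|$, and condition on $Z_I$. The pairs inside $O$ contribute to (10) at most

$$\lambda^{|T\cup T'|}(1+\lambda)^{2k^2}\le C^L\lambda^{|T\cup T'|}$$

in modulus.

For each $x\in V(T)\setminus I$ fix an edge $e=\{v,x\}$ of $T$. The product (10) vanishes unless $a_e^{T'}\ne0$, which requires $v\in I$ and $Z_x\in\{c,Z_v\}$. The same holds with the trees exchanged. These are independent conditions on the $2d$ labels in $O\setminus I$, of total probability at most $(2M)^{2d}$.

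A vertex $x\notin O$ contributes at most $(1+\lambda)^{N_x}$, where $N_x\le k$ counts the $v\in I$ with $Z_x\in\{c,Z_v\}$. Its expectation is at most

$$1+\lambda e^{\lambda k}\,\mathbb EN_x\le1+2kM\lambda e^{\lambda k}.$$

By independence of the labels, the mean modulus of (10) is at most

$$(Ce^{C\delta M})^L(2M)^{2d}\lambda^{|T\cup T'|}.$$

*(e) Counting.* The union $T\cup T'$ is a connected graph on $v=k+d$ vertices, one of which is $i$. Each such graph arises from at most $3^{2L}$ pairs. Choosing its vertices, a spanning tree and the other edges shows that, for fixed $d$,

$$\sum_{T,T'}\lambda^{|T\cup T'|}\le9^L\frac{n^{v-1}}{(v-1)!}v^{v-2}\lambda^{v-1}(1+\lambda)^{2k^2}\le C^L(en\lambda)^{L+d}.$$

Hence $\theta_c^{2L}$ times the right side of (9) is at most

$$(C\delta M^2e^{C\delta M})^L\sum_{d=0}^L(C\delta M^2)^d.$$

The last sum is at most $(1+C\delta M)^L\le e^{C\delta ML}$. Take square roots and sum over $i$ and $c$ in (8). ∎

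### 5.3 Proof of Theorem 1(ii)

We use Le Cam's two-point bound: if two distributions have entropy gap $\omega$ and their verdict laws are within total variation distance $1/2$, then $R^*\ge\omega^2/16$ (see [6, Appendix A]).

*The term $\psi_{\rm s}$.* Take $L:=\lceil24\ell/\log K\rceil$ and $M:=60L^2/K$. By (1) and (2), $L^3\le K$, $\Delta^2L\le25$ and $M\le K^{-1/3}$. For a small constant $c_1$ put

$$n_1:=\frac{c_1\log K}{\Delta^2M},\qquad\text{so that}\qquad c\,n\,\psi_{\rm s}(n)\le n_1\le e^{2\ell}.$$

For any sample size at most $n_1$, the quantity in parentheses in Lemma 5 is at most $Cc_1K^{-1/3+Cc_1}\log K\le K^{-1/4}$. Integrating along the fiber of Lemma 4, we find that the verdict laws under $\vartheta(0)$ and $\vartheta(1)$ are within total variation distance

$$n_1K^{-L/8}\le e^{-\ell}\le1/4.$$

For the given $n$, set $\alpha:=\min\{1,n_1/(4n)\}$ and consider $(1-\alpha,\alpha\vartheta(u))\in\Theta_K$ for $u\in\{0,1\}$. The entropy gap is at least $c\alpha$.

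Reveal the set $S$ of answers that do not have the first meaning. The law of $S$ does not depend on $u$. Given $S$, the verdicts on pairs not contained in $S$ are independent of those within $S$, and their law does not depend on $u$. By Markov's inequality, $\mathbb P(|S|>n_1)\le1/4$. The total variation distance is thus at most $1/2$, and

$$R^*\ge c\alpha^2\ge c\min\{1,\psi_{\rm s}(n)^2\}.$$

*The parametric term.* As in [4], give one meaning mass $1-a$ and spread mass $a$ evenly over the others. Compare $a=1/2$ with $a=1/2-1/(4\sqrt n)$. The entropy gap is at least $\log(K-1)/(4\sqrt n)$. The laws of the $n$ meanings have Kullback–Leibler divergence at most $1/4$. Pinsker's inequality and data processing give $R^*\ge cn^{-1}\log^2K$. ∎

## 6 Proof of the Low-Degree Bound

### 6.1 The Two Distributions

Use the fiber of Lemma 4 with $L:=\lfloor\ell\rfloor$. For a small constant $c_2\le1/2$, put

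$$Q:=\lfloor K/3\rfloor,\quad\kappa:=\frac{K^2}{\Gamma_D\delta},\quad\alpha:=c_2\min\{1,\kappa\},\quad x:=\alpha\min\Big\{1,\frac{\max\{1,\sqrt\kappa\}}{\ell^2}\Big\}.$$

The distribution $\theta$ consists of $Q$ *filler* meanings of probability $\alpha/Q$ each, the block $x\vartheta(0)$, and one meaning of probability $1-\alpha-x$. Define $\theta'$ in the same way with $\vartheta(1)$. The entropy gap is at least $cx$, and $x=c_2\min\{1,\psi_{\rm c}(\Gamma_Dn)\}$, as Theorem 3 requires.

For $k\ge2$ let

$$b_k:=Q^{1-k}+\alpha^{-k}\big(P_k(\theta')-P_k(\theta)\big),\qquad\sigma:=\frac1Q+\frac{60L^2x}{K\alpha}.$$

By Lemma 4, $b_k=Q^{1-k}$ for $k\le L$, and $|b_k|\le\sigma^{k-1}$ for all $k\ge2$. Moreover $\sigma\le1$ and $\sigma\le C\max\{1,\sqrt\kappa\}/K$. It follows that

$$\Gamma_D\,\delta\alpha\sigma^2\le Cc_2,\qquad n\alpha\le e^{2\ell}.\tag{11}$$

### 6.2 The Certificate

Functions on edge sets form a commutative algebra under

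$$(a*a')(F):=\sum_{G\subseteq F}a(G)a'(F\setminus G).$$

Call $a$ *multiplicative* if $a(\varnothing)=1$ and $a$ factorizes over connected components. Such functions are invertible, and convolution and inversion preserve multiplicativity.

Let $\mu(F):=Q^{-\operatorname{rk}F}$, which is $\mathbb EW^F$ for uniform labels on $Q$ meanings. Let $b$ be the multiplicative function with $b(F)=b_{v(F)}$ for nonempty connected $F$, and put $r:=b*\mu^{-1}$.

Under $\theta$, let $S$ be the set of answers with a filler meaning. With $p_e:=q+\Delta W_e$, define

$$\zeta_e:=\frac{\Delta(A_e-p_e)}{p_e(1-p_e)},\qquad\Psi:=\sum_{|G|\le D}r(G)\,\mathbf 1\{V(G)\subseteq S\}\,\zeta^G.$$

**Lemma 6 (Certificate).** *Every polynomial $f$ of degree at most $D$ in the verdicts satisfies $\mathbb E_\theta[\Psi f]=\mathbb E_{\theta'}f$. Moreover,*

$$\operatorname{Var}_\theta\Psi\le\sum_{1\le|G|\le D}r(G)^2\alpha^{v(G)}\lambda^{|G|}.$$

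*Proof.* Given $Z$, the $\zeta_e$ are independent and centered, with $\mathbb E[\zeta_e^2\mid Z]\le\lambda$ and $\mathbb E[\zeta_eX_e\mid Z]=1$. The variance bound follows by orthogonality.

The monomials $X^F$ with $|F|\le D$ span the polynomials in question, and

$$\mathbb E_\theta[\Psi X^F]=\sum_{G\subseteq F}r(G)\,\mathbb E_\theta\big[\mathbf 1\{V(G)\subseteq S\}W^{F\setminus G}\big].$$

Both this expression and $\mathbb E_{\theta'}X^F$ factorize over the components of $F$. We may thus assume that $F$ is connected, with $v\ge2$ vertices. The term $G=\varnothing$ equals $P_v(\theta)$.

If $G\ne\varnothing$, every component of the graph $(V(F),F\setminus G)$ meets $V(G)$. The integrand then vanishes unless $V(F)\subseteq S$, so its mean is $\alpha^v\mu(F\setminus G)$. Since $r*\mu=b$, the sum equals

$$P_v(\theta)+\alpha^v\big(b(F)-\mu(F)\big)=P_v(\theta')=\mathbb E_{\theta'}X^F.\qquad∎$$

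### 6.3 Coefficients

**Lemma 7 (Coefficient Bound).** *If $G$ is nonempty and $v(G)\le L$, then $r(G)=0$. If $|G|\le D$, then*

$$|r(G)|\le4^{|G|}D^{4\beta(G)}\sigma^{\operatorname{rk}G}.$$

*Proof.* In the first case $b=\mu$ on all subsets of $G$, so $r(G)=(\mu*\mu^{-1})(G)=0$.

For the second claim let $e_\pm(F):=(\pm1/Q)^{|F|}$. These two functions are inverse to each other. Let $\nu(F):=\mathbb E\prod_{e\in F}(W_e-1/Q)$ for uniform labels on $Q$ meanings. Then $\mu=e_+*\nu$, so

$$r=b*e_-*\nu^{-1}.\tag{12}$$

Expanding the product gives $|\nu(F)|\le2^{|F|}Q^{-\operatorname{rk}F}$. If $F$ has a vertex of degree one, averaging over its label gives $\nu(F)=0$.

For nonempty $F$, the geometric series for the inverse reads

$$\nu^{-1}(F)=\sum_{j\ge1}(-1)^j\sum_{F=F_1\sqcup\dots\sqcup F_j}\ \prod_{a=1}^j\nu(F_a),$$

where the partitions are ordered and the parts are nonempty. Only parts without vertices of degree one contribute. Each contains a cycle, so $j\le\beta:=\beta(F)$.

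If a contributing partition exists, then $F$ has no vertex of degree one, and the two edges at any vertex of degree two lie in the same part. This groups the edges into at most $3\beta$ classes. Indeed, a component that is a cycle is one class. In any other component, suppressing the vertices of degree two gives a multigraph of minimum degree at least three, whose number of edges is at most three times its cycle rank.

For $|F|\le D$ there are consequently at most $\beta\cdot\beta^{3\beta}\le D^{4\beta}$ contributing partitions. Since rank is subadditive,

$$|\nu^{-1}(F)|\le2^{|F|}D^{4\beta(F)}Q^{-\operatorname{rk}F}.$$

Also $|b(F)|\le\sigma^{\operatorname{rk}F}$, $|e_-(F)|\le\sigma^{\operatorname{rk}F}$ and $1/Q\le\sigma\le1$. Insert these bounds in (12), using subadditivity of rank and monotonicity of $\beta$. The claim follows because the sum of $2^{|G_3|}$ over all splittings $G=G_1\sqcup G_2\sqcup G_3$ is $4^{|G|}$. ∎

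### 6.4 Proof of Theorem 3

The summand in Lemma 6 is multiplicative. Hence $\operatorname{Var}_\theta\Psi\le e^\Xi-1$, where $\Xi$ is the same sum restricted to connected $G$.

Consider connected graphs with at most $D$ edges, $k+1$ vertices and cycle rank $\beta$. They satisfy $\beta\le\min\{D,k^2\}\le k\sqrt D$. Choosing a spanning tree and then the remaining edges bounds their number by $n(en)^kD^{2\beta}/\beta!$. By Lemma 7,

$$\Xi\le n\alpha\sum_{k\ge L}(16en\alpha\lambda\sigma^2)^k\sum_{\beta\le k\sqrt D}\frac{(16\lambda D^{10})^\beta}{\beta!}.$$

The inner sum is at most $e^{32/q_0}\Gamma_D^k$. By (11), $\Xi\le Ce^{2\ell}\sum_{k\ge L}(Cc_2)^k$. Choose $c_2$ so that the ratio of this series is at most $e^{-6}$. Then $\Xi\le Ce^{-4\ell}$, and $\operatorname{Var}_\theta\Psi\le e^{-2\ell}$ for $K\ge K_0$.

Finally, $\mathbb E_\theta\Psi=1$, so Lemma 6 gives

$$|\mathbb E_{\theta'}f-\mathbb E_\theta f|=|\operatorname{Cov}_\theta(\Psi,f)|\le e^{-\ell}\sqrt{\operatorname{Var}_\theta f}=\frac\Delta K\sqrt{\operatorname{Var}_\theta f}.\qquad∎$$

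## 7 Conclusion

With many meanings, a fixed small error in semantic entropy requires order $K\log^3K/(\Delta^2\ell^2)$ answers. Order $K^2/(\Delta^2\ell^4)$ answers suffice in polynomial time, and tests of degree up to $\Delta^{-1/5}$ need as many. Both quantities are set by the smallest meaning that can be found and by the number of power sums that can be estimated below that size.

The results assume a known channel bounded away from $0$ and $1$. They do not describe the passage to $K/\log K$ as the judge becomes perfect, or the range $K<\ell^3$ that connects them to fixed $K$. For a judge of constant strength, our computational bounds at superlogarithmic degree match only up to a factor $K^{o(1)}$.

## Appendix A: Proof of the Fiber Lemma

*Weights.* Let $\mathcal A:=\{2,3,5\}\cup\{1^2,2^2,\dots,L^2\}$. For $y=(y_a)_{a\in\mathcal A}$ in the box $|y_a-a|\le1/4$, define

$$v_a(y):=y_a\prod_{b\ne a}\frac{y_b}{y_b-y_a}.$$

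These are the coefficients of the partial fraction expansion

$$\prod_b\frac{y_b}{y_b+t}=\sum_a\frac{v_a(y)}{y_a+t}.\tag{13}$$

The left side is $O(t^{-L-3})$ at infinity. Expanding the right side in $1/t$ gives

$$\sum_av_a(y)\,y_a^{k-1}=0\qquad(1\le k\le L).\tag{14}$$

We claim that $|v_a(y)|\le Ca^{-2}$ on the box. We have $\sum_b1/b\le3$. Using $|i^2-j^2|\ge(i-j)^2$, we also have $\sum_{b\ne a}1/|b-a|\le C$. Moving $y$ within the box therefore changes $|v_a|$ by a bounded factor, and it suffices to consider $y_b=b$.

For $a\in\{2,3,5\}$, $|v_a|\le5\prod_{b\ne a}(1+5/|b-a|)\le C$. For $a=j^2$,

$$\prod_{i\le L,\ i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(L!)^2}{(L-j)!\,(L+j)!}\le2,$$

and the three factors with $b\in\{2,3,5\}$ contribute at most $Ca^{-3}$. This proves the claim.

*The path.* Put $d_a:=\lceil K/(10a^2)\rceil$, so that $\sum_ad_a\le K/2$ for $K\ge K_0$. For a small absolute constant $c_0$, solve

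$$\dot y_a=\frac{c_0K}{d_a}\,v_a(y),\qquad y_a(0)=a.$$

By the claim, $|\dot y_a|\le1/8$ on the box. The solution thus exists on $[0,1]$ and stays in the box.

By (14), $\sum_ad_ay_a^k$ is constant for $1\le k\le L$. In particular $\Sigma:=\sum_ad_ay_a$ is constant, and

$$\frac K{10}\le\Sigma\le\frac K{10}\sum_a\frac1a+\sum_aa\le CK,$$

where the last step uses $L^3\le K$.

Let $\vartheta(u)$ contain $d_a$ copies of $y_a(u)/\Sigma$ for each $a$. Its first $L$ power sums are constant, and its coordinates are at most $60L^2/K$. Since $\Sigma\ge\sum_ad_a$, we also have $\|\dot\vartheta\|_1\le1$.

*The entropy.* We use the integral form of the entropy derivative, as in [6, 24]. Since $\sum_av_a=0$, integrating (13) gives

$$\frac{d}{du}H(\vartheta)=-\frac{c_0K}\Sigma\sum_av_a\log y_a=\frac{c_0K}\Sigma\int_0^\infty\prod_b\Big(1+\frac t{y_b}\Big)^{-1}dt.$$

As $\sum_b1/y_b\le4$, the integrand is at least $e^{-4t}$. The derivative is therefore at least $c_0K/(4\Sigma)\ge c$ on $[0,1]$, which proves Lemma 4. ∎
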